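\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cX{\mathcal X}
\newcommand\rmd{\mathrm d}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Chaos and real non-integrability of the\\ generalised spring-pendulum problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a heavy point on a spring whose elastic energy is an analytic function of its length and is not even. For Hooke's law with arbitrary stiffness and non-zero rest length, and for all such laws with superquadratic power growth, we prove that every sufficiently high energy level contains a transversal homoclinic orbit. Hence the system has a horseshoe and positive topological entropy. We also show that it has no additional real analytic first integral. The proofs rest on a general fact: a family of orbits sweeping over a conical point of a potential acquires a logarithmic singularity which later passages cannot cancel.
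\end{abstract}

\section{Introduction}

A heavy point hanging on a weightless spring is one of the standard examples of Hamiltonian chaos. In units in which the mass and the gravitational acceleration are equal to one, its Hamiltonian is
\begin{equation}\label{eq:H}
H=\tfrac12(p_x^2+p_y^2+p_z^2)+z+U(r),\qquad r=\sqrt{x^2+y^2+z^2},
\end{equation}
where $U$ is the elastic energy. The momentum $p_\varphi=xp_y-yp_x$ is conserved. Motions with $p_\varphi=0$ lie in vertical planes, and we call the restriction to one such plane the planar system. The laws studied most often are
\begin{equation}\label{eq:U}
U(r)=\tfrac12k(r-1)^2-\tfrac13a(r-1)^3,\qquad k>0,\quad a\in\R .
\end{equation}
The case $a=0$ is the classical spring-pendulum of Vitt and Gorelik \cite{VG}.

Numerical studies \cite{CRR,WK,TSLM} show a large chaotic region at intermediate energies and an apparent return to order at high energies. The Melnikov method has also been applied to the problem, see \cite{AD} and the references in \cite{MPW}. The rigorous results which cover all values of the parameters concern the complexified system. Churchill, Delgado and Rod \cite{CDR} treated $a=0$ by Ziglin's method, leaving out a countable set of $k$. Morales-Ruiz and Ramis \cite{MR} removed these exceptions with differential Galois theory. Maciejewski, Przybylska and Weil \cite{MPW} proved non-integrability for all $a\ne-k$. For $a=-k$ they observed chaos numerically but found no obstruction, and this case was settled by Mart\'{\i}nez and Sim\'o \cite{MS} with third order variational equations. Together these works give the following.

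\begin{theorem}\label{thm:old}
System \eqref{eq:H} with the law \eqref{eq:U} is not Liouville integrable with complex meromorphic first integrals.
\end{theorem}

This theorem does not produce a chaotic real orbit, and it does not exclude a real analytic first integral. A Galois obstruction is known to imply real chaos near a homoclinic loop to a saddle-centre \cite{MP}, but the vertical motions of the classical spring-pendulum contain no such loop. As far as we know, chaos has not been proved for all $k$ even when $a=0$.

Here we prove it, for a much larger class of springs. We say that a function $U$, real analytic on $[0,\infty)$, is \emph{not even} if its Taylor series at $r=0$ contains an odd power.

\begin{theorem}\label{thm:main}
Let $U$ be real analytic on $[0,\infty)$ and not even. Assume that either
\begin{itemize}
\item[\rm(A)] $U$ is a quadratic polynomial with positive leading coefficient, or
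\item[\rm(B)] $U$ extends holomorphically to a sector around the positive axis, in which $U(r)\sim ur^m$ as $r\to\infty$, for some real $u>0$ and $m>2$.
\end{itemize}
Then there is $E_0$ with the following properties.
\begin{itemize}
\item[\rm(i)] On every level $H=E>E_0$ the planar system has a hyperbolic periodic orbit with a transversal homoclinic orbit, and both avoid $r=0$. Hence this level contains a horseshoe, on which the flow has positive topological entropy.
\item[\rm(ii)] For each $E>E_0$ the same holds for the spatial system, reduced by rotations about the vertical, for all sufficiently small $|p_\varphi|$.
\item[\rm(iii)] Every real analytic first integral of the spatial system on $\{H>E_0,\ r>0\}$ is functionally dependent on $H$ and $p_\varphi$.
\end{itemize}
\end{theorem}

The theorem covers every polynomial of degree at least two which has a positive leading coefficient and is not even. The odd part of \eqref{eq:U} is
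\begin{equation}\label{eq:odd}
-(k+a)r-\tfrac13ar^3 .
\end{equation}
So it covers all $k>0$ and $a\le0$, that is, all laws \eqref{eq:U} for which the energy is bounded below. The classical case and the exceptional case $a=-k$ are among them.

For real non-integrability alone we need neither high energy nor a growth condition. A function is called real meromorphic if it is locally a quotient of real analytic functions.

\begin{theorem}\label{thm:real}
Let $U$ be real analytic on $[0,\infty)$ and not even, and let $E>U(0)$. Assume that the equation $U(r)+r=E$ has a positive root and that the smallest one, $r_*$, is simple. Let $\cM_E$ be the component of the planar level $\{H=E,\ r>0,\ \rmd H\neq0\}$ containing the state of rest at height $r_*$ above the pivot. Then every real meromorphic first integral of the flow on $\cM_E$ is constant.
\end{theorem}

Section 2 collects the tools. In Section 3 we use variational equations to describe a passage near the pivot, and we show that it creates a singularity which survives all further passages (Theorem~\ref{thm:persist}). This part applies to any planar potential with a conical point. Theorem~\ref{thm:real} and part (iii) of Theorem~\ref{thm:main} are proved in Section 4. Parts (i) and (ii) are proved in Section 5 for case (A) and in Section 6 for case (B).

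We never estimate the size of the splitting of separatrices. We show instead that they cannot coincide, because one is analytic at a place where the other is not. In spirit this is close to Ushiki's theorem on entire maps \cite{U}, to Mather's destruction of invariant curves by a single defect of a billiard table \cite{Ma}, and to the singularity confinement test \cite{GRP}. Logarithms in variational equations are also the obstruction used in \cite{MPW,MS}. Chaos caused by attracting singularities is studied by topological methods in \cite{BK}; our potential, by contrast, is bounded near its singular point.

\section{Theory}

Unless stated otherwise, analytic means real analytic. We use two classical theorems. The first is due to Birkhoff and Smale, see \cite[Section 6.5]{KH}, and the second to Moser \cite{Mo}.

\begin{theorem}\label{thm:smale}
Suppose that a hyperbolic periodic orbit of a surface diffeomorphism has a transversal homoclinic orbit. Then every neighbourhood of the union of these orbits contains a compact hyperbolic set on which an iterate of the map is conjugate to the full shift on two symbols.
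\end{theorem}

\begin{theorem}\label{thm:moser}
Near a hyperbolic fixed point with positive multipliers, an analytic area preserving map can be written in analytic coordinates as
\[
(\xi,\eta)\mapsto\bigl(\xi\,\Omega(\xi\eta),\ \eta/\Omega(\xi\eta)\bigr),
\]
where $\Omega$ is analytic and $\Omega(0)>1$.
\end{theorem}

We also need a standard fact about maps close to the identity.

\begin{lemma}\label{lem:euler}
Let $\cX$ be a smooth vector field on a surface, and let $Q=\mathrm{id}+\delta(\cX+o(1))$ uniformly as $\delta\to0$, $\delta\ne0$.
\begin{itemize}
\item[\rm(a)] Along compact pieces of orbits of $\cX$, and for bounded $j\delta$, the iterate $Q^j$ differs by $o(1)$ from the time $j\delta$ map of $\cX$.
\item[\rm(b)] Suppose that near a saddle of $\cX$ the map $Q$ is analytic and the term $o(1)$ is small in $C^1$. Then in a small box around the saddle, independent of $\delta$, the map has exactly one fixed point. This point is hyperbolic with positive multipliers. Its local invariant manifolds are analytic curves crossing the box. They converge to those of $\cX$, and so do the eigendirections.
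\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the convergence of Euler's method. For (b), apply the implicit function theorem to $(Q-\mathrm{id})/\delta$. In a small box adapted to the eigendirections, $DQ=I+\delta(D\cX+o(1))$ satisfies the usual cone conditions with cones independent of $\delta$. The local manifolds are therefore uniformly Lipschitz graphs across the box. They consist of the points which stay in the box in forward, respectively backward, time. Their convergence follows from (a).
\end{proof}

Now consider a planar system $\ddot q=-\nabla V(q)$, with $V$ analytic outside the origin. We say that the origin is a \emph{conical point of order $d$} if near it
\begin{equation}\label{eq:cone}
V(q)=A(q)+r^dB(q),\qquad r=|q|,
\end{equation}
where $d\geq1$ is odd, $A$ and $B$ are analytic, and $B(0)\ne0$. If $U$ is not even, the pivot is a conical point of $z+U(r)$, and $d$ is the lowest odd exponent in $U$.

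Fix an energy $E>V(0)$ and put $v_0=\sqrt{2(E-V(0))}$. A passage through $q=0$ is called a \emph{collision}. We continue solutions through collisions as $C^1$ curves. The continuation exists and is unique. Indeed, $\nabla V$ is bounded and $V''=O(1/r)$, so for small times
\[
q(t)=t\dot q(0)-\int_0^t(t-s)\nabla V(q(s))\,\rmd s
\]
is a fixed point problem for a contraction in the norm $\sup|q(t)/t|$. By uniqueness and the Arzel\`a--Ascoli theorem, the resulting flow is continuous. Collisions are isolated in time because $v_0>0$.

A \emph{section} is an analytic surface in the energy level which is transversal to the flow and disjoint from $\{q=0\}$. We orient sections by the form $\rmd p\wedge\rmd q$. Transition maps between sections are local homeomorphisms. Along orbit segments without collisions they are analytic and symplectic.

For complex $q$ we put $r=\sqrt{q_1^2+q_2^2}$ on the cone
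\[
\cK=\{q\in\C^2:\ |\Im q|<\sigma|\Re q|\},
\]
where $\sigma>0$ is small and fixed. There $r$ is holomorphic and $|r|$ is comparable with $|q|$. Finally, we write $\Lambda(s)=\log(1/s)$. The symbol $O^*(\cdot)$ means $O(\cdot)$ up to a fixed power of the logarithm of the small variable.

\section{Collision solutions and variational equations}

In this section $V$ is any potential of the form \eqref{eq:cone} and $E>V(0)$. Near the origin $\frac{\rmd}{\rmd t}(q\cdot\dot q)=|\dot q|^2-q\cdot\nabla V>0$. So each close passage has exactly one pericentre, where
\begin{equation}\label{eq:peri}
q=b(-\sin\psi,\cos\psi),\qquad \dot q=v(\cos\psi,\sin\psi),\qquad v=\sqrt{2(E-V(q))}.
\end{equation}
We count time from this moment. Our particular solutions are the collision solutions, given by $b=0$. Fix one of them, and take sections $\Sigma_\pm$ through its points at times $\pm T$, with $T$ small. The collision solutions meet these sections in the \emph{collision curves} $C_\pm$.

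\begin{lemma}\label{lem:pass}
The curves $C_\pm$ are analytic and non-singular, and the transition map $\Sigma_-\to\Sigma_+$ restricts to an analytic diffeomorphism between them. For each side of $C_-$ there are positively oriented analytic charts $(\psi,b)$ on $\Sigma_\pm$, centred at the chosen solution, such that $C_\pm=\{b=0\}$, the given side is $b>0$, and on this side the transition map is
\begin{equation}\label{eq:pass}
(\psi,b)\mapsto\bigl(\psi-2\kappa b^d\Lambda(b),\ b\bigr)+O^*(b^{d+1}),
\qquad \kappa=\frac{(d!!)^2B(0)}{d!\,v_0^2}.
\end{equation}
\end{lemma}

\begin{proof}
First let $b>0$ and $0\le t\le T$, and put $\tau=t+b$. In this proof the logarithms hidden in $O^*$ are powers of $\Lambda(b)$.

Rotate the plane by $-\psi$. The initial data become $q=(0,b)$, $\dot q=(v,0)$. The potential keeps the form \eqref{eq:cone} with the same $B(0)$, and it depends holomorphically on $\psi$. The function $v(\psi,b)=v_0+O(b)$ extends analytically to $b=0$. We let $\psi$ vary in a complex neighbourhood of its central value. Since the force is bounded,
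\begin{equation}\label{eq:line}
q=(v_0t,b)+O(t\tau),\qquad \dot q=(v_0,0)+O(\tau).
\end{equation}
For small $T$ the solution thus stays in $\cK$, and $D^jV(q)=O(1+\tau^{d-j})$. All estimates below are uniform in $\psi$.

If $\ddot w+V''(q)w=h$, then
\begin{equation}\label{eq:lin}
\sup(|w|+|\dot w|)\le \mathrm{const}\cdot\Lambda(b)\Bigl(|w(0)|+|\dot w(0)|+\int_0^T|h|\,\rmd t\Bigr).
\end{equation}
To see this, integrate the equation once, use $V''=O(1/\tau)$ and $|w(t)|\le|w(0)|+t\sup|\dot w|$, and absorb the term $O(T)\sup|\dot w|$.

\emph{Variational equations.} The derivatives $\xi_j=\partial_b^jq$ have bounded initial data and satisfy
\[
\ddot\xi_j+V''(q)\xi_j=h_j .
\]
Here $h_j$ is a linear combination of terms $D^i\nabla V(q)[\xi_{j_1},\dots,\xi_{j_i}]$ with $2\le i\le j$ and $j_1+\dots+j_i=j$. For $i\le d$ we have $D^i\nabla V=O(1/\tau)$. By induction, \eqref{eq:lin} gives $\xi_j,\dot\xi_j=O^*(1)$ for $j\le d$. In particular $\xi_1=(0,1)+O^*(t)$.

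In $h_{d+1}$ all terms except $-D^{d+1}\nabla V[\xi_1,\dots,\xi_1]$ are $O^*(1/\tau)$. Using \eqref{eq:cone} and \eqref{eq:line} in this remaining term, we get
\[
h_{d+1}=F+O^*(1/\tau),\qquad F(t)=-B(0)\nabla\Phi(v_0t,b),
\]
where
\[
\Phi=\partial_2^{d+1}r^d=(d!!)^2\,q_1^{d+1}r^{-d-2}.
\]
The last identity follows by comparing binomial series in $q_2/q_1$. The function $\Phi$ vanishes at $q_1=0$ and at infinity, and by homogeneity $q_2\partial_2\Phi=-\partial_1(q_1\Phi)$. Hence
\[
b\int_0^\infty F\,\rmd t=(0,c),\qquad c=(d!!)^2B(0)/v_0 .
\]
Define $\chi$ by $\chi(0)=0$ and $\dot\chi(t)=-b\int_t^\infty F$. As $F=O(\tau^{-2})$, we have $\dot\chi=O(b/\tau)$ and $\chi=O^*(b)$.

Let $\zeta$ be the $\psi$-derivative of the original solution, written in the rotated frame. It solves the first variational equation, with $\zeta(0)=O(b)$ and $\dot\zeta(0)=(0,v_0)+O(b)$. Therefore
\[
w=b\,\xi_{d+1}-\chi-(c/v_0)\zeta
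\]
has initial data $O(b)$ and satisfies $\ddot w+V''w=O^*(b/\tau)$. By \eqref{eq:lin}, $w$ and $\dot w$ are $O^*(b)$.

\emph{Expansion at time $T$.} Let $Z(\psi,b)$ be the phase point at time $T$ in the original frame. Since $\partial_bZ=O^*(1)$, we have $Z=Z_0(\psi)+O^*(b)$ with $Z_0$ holomorphic. Cauchy's estimate gives $\partial_\psi Z=Z_0'+O^*(b)$. The bound on $w$ now reads
\[
\partial_b^{d+1}Z=d!\,\kappa\,b^{-1}Z_0'(\psi)+O^*(1).
\]
Integrating $d+1$ times we obtain
\begin{equation}\label{eq:Z}
Z=G(\psi,b)+\kappa b^d\log b\ \partial_\psi G(\psi,0)+O^*(b^{d+1}),
\end{equation}
where $G$ is a polynomial in $b$ with coefficients holomorphic in $\psi$, and $G(\psi,0)=Z_0(\psi)$. The first derivatives of the remainder are $O^*(b^d)$.

The projection onto $\Sigma_+$ along the flow extends to an analytic map on a neighbourhood in $\R^4$. Composing \eqref{eq:Z} with it gives an expansion of the same form for the map $f_+$ from pericentres to $\Sigma_+$, with an analytic map $g_+$ in place of $G$.

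By \eqref{eq:peri}, $f_+$ pulls the symplectic form back to $\rmd\psi\wedge\rmd(vb)$. Let $b\to0$. The logarithmic term in $\partial_bf_+$ is parallel to $\partial_\psi g_+(\psi,0)$, so it drops out. Thus at $b=0$ the map $g_+$ pulls the symplectic form back to $v_0\,\rmd\psi\wedge\rmd b$. It is therefore a positively oriented chart, and in this chart
\[
f_+(\psi,b)=(\psi+\kappa b^d\log|b|,\ b)+O^*(|b|^{d+1}).
\]

A reflection of the plane changes $(\psi,b)$ to $(-\psi,-b)$ and preserves $B(0)$. So the same formula holds for $b<0$, in another chart which agrees with the first on $b=0$. Time reversal changes $(\psi,b)$ to $(\psi+\pi,-b)$. So the map $f_-$ from pericentres to $\Sigma_-$ has the same form with $-\kappa$ in place of $\kappa$. The two signs of $b$ correspond to the two sides of $C_\pm$, and the transition map is $f_+\circ f_-^{-1}$. To get \eqref{eq:pass}, centre the charts and, on the side $b<0$, replace $(\psi,b)$ by $(-\psi,-b)$.
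\end{proof}

\begin{remark}
By \eqref{eq:odd}, the law \eqref{eq:U} has $d=1$ if $a\ne-k$ and $d=3$ if $a=-k$. This agrees with the orders of the variational equations needed in \cite{MPW} and \cite{MS}.
\end{remark}

The sign of $\kappa$ is the same at all collisions. Replacing $\psi$ by $-\psi$ and reversing the orientation of all sections if necessary, we assume that $\kappa>0$.

An \emph{arc} at a point $o$ of a section is the germ of a simple continuous path starting at $o$. Suppose that in some positively oriented analytic chart $(X,Y)$ centred at $o$ we have $X>0$ on the arc, apart from $o$. We call the arc \emph{regular} if $Y=0$ on it. We call it \emph{singular of order $N$}, where $N\ge d$ is an integer, if for some $\lambda>0$, as the point tends to $o$,
\begin{equation}\label{eq:sing}
Y\sim\lambda X^N\Lambda(X)\quad(N\ge2),\qquad\quad Y\sim-\lambda X/\Lambda(X)\quad(N=1).
\end{equation}
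Both classes are preserved by analytic diffeomorphisms which preserve orientation. The signs in \eqref{eq:sing} are what will exclude cancellations.

\begin{lemma}\label{lem:zero}
Let $\Psi\not\equiv0$ be analytic near $o$. Then $\Psi$ has no zeros on a singular arc at $o$, except possibly $o$. The same holds on a regular arc, unless $\Psi$ vanishes on it identically.
\end{lemma}

\begin{proof}
By Puiseux's theorem, the zeros of $\Psi$ near $o$ with $X>0$ form finitely many branches. On each of them $Y=0$ or $Y\sim\lambda X^s$, with $\lambda\ne0$ and $s$ rational. This is incompatible with \eqref{eq:sing}. The regular case is the identity theorem.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $\alpha$ be an arc at a point of $C_-$. If $\alpha$ is singular, or if it is regular and not contained in $C_-$, then its image in $\Sigma_+$ is singular.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:zero}, $\alpha$ lies on one side of $C_-$. Take the charts of Lemma~\ref{lem:pass} for this side, and use them to identify $\Sigma_+$ with $\Sigma_-$. Let $(X,Y)$ be the chart in the definition of $\alpha$, and put $N=\infty$ if $\alpha$ is regular. Let $\Delta=\psi_Xb_Y-\psi_Yb_X>0$, and let $\nu\le\infty$ be the order of vanishing of $b(X,0)$. By assumption $N$ and $\nu$ are not both infinite. Primes denote coordinates of the image point. There are three cases.

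\emph{Case 1: $d=1$, and $\nu=1$ or $N=1$.} We claim that on $\alpha$
\[
\psi=(-c_0+o(1))\,b\Lambda(b)\quad\text{with } c_0\ge0 .
\]
If $\nu=1$, then $\psi=O(b)$ and $c_0=0$. If $\nu>1$ and $N=1$, then $\psi\sim\psi_X(0)X$ and $b\sim b_Y(0)Y$. Since $b>0>Y$, we get $b_Y(0)<0$. Then $\Delta>0$ and $b_X(0)=0$ give $\psi_X(0)<0$, so $c_0>0$.

By \eqref{eq:pass}, $b'\sim b$ and $\psi'\sim-(c_0+2\kappa)b\Lambda(b)$. In the positively oriented chart $(-\psi,-b)$ this is a singular arc of order $1$.

\emph{Case 2: $\nu<N$ and $d\nu\ge2$.} On $\alpha$ we have $b\sim\beta X^\nu$ with $\beta>0$. The map \eqref{eq:pass} moves the point by $O^*(X^{d\nu})$, so $X'\sim X$. Along the segment from $(\psi,b)$ to $(\psi-2\kappa b^d\Lambda(b),b)$, the first of the coordinates $(X,Y)$ stays asymptotic to its initial value and the second is $O^*(X^\nu)$. On this segment, therefore,
\[
\frac{\partial Y}{\partial\psi}=-\frac{b_X}{\Delta}\sim-\frac{\nu\beta}{\Delta(0)}X^{\nu-1}.
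\]
The remainder in \eqref{eq:pass} is $O^*(X^{(d+1)\nu})$. Hence
\[
Y'-Y\sim\frac{2\kappa\nu^2\beta^{d+1}}{\Delta(0)}\,X^{(d+1)\nu-1}\Lambda(X).
\]
The coefficient is positive, like the one in \eqref{eq:sing}. So the image is singular of order $\min\{N,(d+1)\nu-1\}$.

\emph{Case 3: $2\le N\le\nu$ and $N<\infty$.} Now $b=O^*(X^N)$ on $\alpha$, and $b_X=O(X^{N-1})$ on the same segment. Thus $X'\sim X$ and $Y'-Y=O^*(X^{(d+1)N-1})=o(Y)$. The image is singular of order $N$.
\end{proof}

Applying Lemmas~\ref{lem:pass} and~\ref{lem:arc} at successive collisions, we obtain our main tool.

\begin{theorem}\label{thm:persist}
Let $f$ be the transition map along a finite orbit segment with any number of collisions, and let $\alpha$ be a regular arc at its initial point. Then $f(\alpha)$ is regular or singular. It is regular only if at every collision the transported arc lies in the collision curve. In that case $f$ maps the two-sided analytic continuation of $\alpha$ onto the germ of a non-singular analytic curve.
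\end{theorem}

\section{Real non-integrability of the spring-pendulum}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Consider the solution which leaves the pivot vertically upwards. It stops at height $r_*$ and falls back through the pivot. At the highest point take the section $\Sigma_1=\{\dot z=0\}$, with coordinates $(x,\dot x)$. Take another section $\Sigma_2$ just after the second collision.

The section $\Sigma_1$ contains the curve $C_1$ of orbits coming from the pivot and the curve $C_2$ of orbits going to it. Time reversal $(x,\dot x)\mapsto(x,-\dot x)$ exchanges them. We claim that they cross transversally.

The ascending solution and its normal variational equation satisfy
\[
\ddot r=-U'(r)-1,\qquad \ddot\xi=-\frac{U'(r)}{r}\,\xi .
\]
By \eqref{eq:line}, varying the direction of departure gives a solution with $\xi\sim v_0t$ and $\dot\xi$ bounded as $t\to0$. The function $w=r\dot\xi-\dot r\xi$ vanishes at $t=0$, and
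\[
\dot w=\xi,\qquad \frac{\rmd}{\rmd t}\,\frac{\xi}{r}=\frac{w}{r^2}.
\]
So $w$ and $\xi/r$ are positive and increasing during the ascent. At the top $\dot r=0$, and hence $\xi>0$ and $\dot\xi>0$. The tangent vectors $(\xi,\dot\xi)$ of $C_1$ and $(\xi,-\dot\xi)$ of $C_2$ are independent, as claimed.

Suppose that $F$ is a non-constant real meromorphic first integral on $\cM_E$. It is non-constant on every section. Locally, each of its levels on a section, including the infinite one, lies in the zero set of a non-zero analytic function.

If $F$ were not constant on $C_2$, a non-singular level curve of $F$ would cross $C_2$ transversally. By Theorem~\ref{thm:persist}, half of this curve would be mapped to a singular arc in $\Sigma_2$. This arc would lie in a level of $F$, contrary to Lemma~\ref{lem:zero}. Thus $F$ is constant, possibly infinite, on $C_2$.

Applying this to the integral $F(q,-p)$, we see that $F$ is constant on $C_1$ too. But $C_1$ is transversal to $C_2$. So half of $C_1$ is mapped to a singular arc in a level of $F$, and we reach the same contradiction.
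\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
For $E_0$ large and $E>E_0$, the hypothesis of Theorem~\ref{thm:real} holds. The planar level is a three-sphere, and it stays connected when the circle $r=0$ is removed.

Let $F$ be an analytic first integral on $\{H>E_0,\ r>0\}$. For motions in each vertical plane, $F$ is a function of $H$. All these planes share the vertical motions. Hence $F=f_0(H)$ on $\{p_\varphi=0\}$, with $f_0$ analytic.

The quadratic form $p_\varphi$ is irreducible and indefinite, so it divides every analytic function vanishing on its real zero set. Thus $F=f_0(H)+p_\varphi F_1$, where $F_1$ is again an analytic first integral. Repeating the argument, we find that $\rmd F\wedge\rmd H\wedge\rmd p_\varphi$ is divisible by every power of $p_\varphi$. It therefore vanishes.
\end{proof}

\section{Chaos in the classical spring-pendulum}

At high energy we study nearly radial planar motions, which swing from one apocentre past the pivot to the opposite apocentre. Let $\Sigma$ be the section formed by these apocentres. Its coordinates are the polar angle $\theta$, measured from the downward vertical, and a constant multiple $\ell$ of the angular momentum $q\wedge\dot q=q_1\dot q_2-q_2\dot q_1$. Let $P$ be the return map, and let $Q=P^2$.

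In both cases (A) and (B) we shall find constants $\mu,\omega>0$, and a non-zero $\delta=\delta(E)\to0$, such that the following holds as $E\to\infty$, uniformly for bounded $\ell$.
\begin{itemize}
\item[(R1)] $P(\theta,\ell)=(\theta+\pi,\ell)+o(1)$ and $Q=\mathrm{id}+\delta(\cX+o(1))$, where
\[
\cX=(\ell,\ -\omega^2\sin\theta\cos\theta).
\]
\item[(R2)] During one swing the point crosses exactly once the line through the pivot perpendicular to the initial radius. The signed distance of the crossing from the pivot is a positive multiple of $\ell-\mu\sin\theta+o(1)$.
\item[(R3)] The maps $P$ and $Q$ extend holomorphically to fixed complex neighbourhoods of $(\pm\pi/2,0)$, and (R1) holds there.
\end{itemize}
We first show that these properties imply chaos. The use of symmetry lines follows Devaney \cite{D}. The passage from finite contact to transversality in Step 4 is an argument of Conley, see \cite{CR}.

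\begin{lemma}\label{lem:hom}
If $U$ is not even and {\rm(R1)--(R3)} hold, then statements {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:main} hold.
\end{lemma}

\begin{proof}
\emph{Step 1: a heteroclinic point of $Q$.} The field $\cX$ has saddles at $(\pm\pi/2,0)$, joined by the separatrices $\ell=\pm\omega\cos\theta$. By (R3), Cauchy's estimates and Lemma~\ref{lem:euler}, $Q$ has unique hyperbolic fixed points $z_\pm$ in small boxes $D_\pm$ around the saddles. By (R2), swings starting in these boxes have no collisions.

Time reversal, and its composition with the reflection in the vertical, give the involutions
\[
I_1(\theta,\ell)=(\theta,-\ell),\qquad I_2(\theta,\ell)=(-\theta,\ell).
\]
Both conjugate $P$ to $P^{-1}$. We take $D_+=I_2D_-$. By uniqueness, $I_1z_\pm=z_\pm$ and $I_2z_\pm=Pz_\pm=z_\mp$. Thus $z_\pm$ lie on one hyperbolic periodic orbit $\gamma$ without collisions.

By Lemma~\ref{lem:euler}, a branch of the unstable manifold of $z_-$ follows one of the separatrices over $-\pi/2<\theta<\pi/2$. So it meets the line $\theta=0$ at a point $w_0$. The points $w_j=Q^jw_0$ satisfy $w_j=I_2w_{-j}$.

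Fix a large $t_0$ independent of $E$, and let $j=\lfloor t_0/|\delta|\rfloor$. Then $w_{-j}$ lies on the local unstable manifold of $z_-$, well inside $D_-$. Hence $w_j$ and $w_{j+1}$ lie on the local stable manifold $W^s$ of $z_+$. Let $W$ be the piece of the unstable branch from $z_-$ to $w_{j+1}$, and let $\Gamma$ be its part from $w_j$ to $w_{j+1}$. For large $E$, Lemma~\ref{lem:euler} shows that $W$ stays close to the separatrix and that $\Gamma\subset D_+$. From now on $E$ is any such energy.

Every arc of $W$ or of $P(W)$ is the image of a regular arc of the local unstable manifold. So it is regular or singular, by Theorem~\ref{thm:persist}.

\emph{Step 2: the separatrices do not coincide.} Let $C\subset\Sigma$ be the set of points whose next swing has a collision. It is closed, and by Lemma~\ref{lem:pass} it is a non-singular analytic curve. The signed distance in (R2) is continuous and has opposite signs at the two ends of $W$. Hence $W$ meets $C$.

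The set $W\cap C$ is finite. Indeed, let $o$ be an accumulation point of it. Then an arc of $W$ at $o$ meets $C$ arbitrarily near $o$. By Lemma~\ref{lem:zero} this arc is regular and lies in $C$. By the last statement of Theorem~\ref{thm:persist}, a whole neighbourhood of $o$ in $W$ lies in $C$. So the set of accumulation points is open and closed in $W$. It does not contain $z_-$, and hence it is empty. In the same way $P(W)\cap C$ is finite. Consequently, all but finitely many points of $W$ have no collision in their past.

Take a point of $W\cap C$. Some forward iterate of it under $Q$ lies in $\Gamma$. The arcs of $W$ at the original point are not contained in $C$, so by Theorem~\ref{thm:persist} the curve $\Gamma$ contains a singular arc. Since $W^s$ is analytic, $\Gamma\not\subset W^s$.

Both ends of $\Gamma$ lie on $W^s$. At an end of a component of $\Gamma\setminus W^s$ we therefore find an arc $\alpha$ with the following property.
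\begin{itemize}
\item[$(*)$] The arc lies in the unstable manifold of $\gamma$ and starts on $W^s\setminus\{z_+\}$. Its other points lie off $W^s$ and have no collision in their past.
\end{itemize}

\emph{Step 3: a homoclinic orbit without collisions.} Use the coordinates $(\xi,\eta)$ of Theorem~\ref{thm:moser} for $Q$ at $z_+$. After iterating $\alpha$ and changing signs, we may assume that it starts at $(0,\eta_0)$, with $\eta_0>0$ small, and enters the quadrant $\xi,\eta>0$.

The maps $I_1$ and $I_2P$ are analytic near $z_+$, fix this point, and exchange the two axes. In the coordinates $(\theta,\ell)$ their differentials are $\mathrm{diag}(1,-1)$ and approximately $\mathrm{diag}(-1,1)$, while the axes have slopes close to $\pm\omega$. So each of the four quadrants is preserved by one of these two maps. Let $\alpha'$ be the image of $\alpha$ under the map preserving our quadrant. It starts at a point $(\xi_0,0)$ with $\xi_0>0$. Its other points lie in the quadrant, belong to the stable manifold of $\gamma$, and have no collision in their future.

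Represent $\alpha'$ by a short compact path in the strip $\xi_0/2<\xi<3\xi_0/2$. For large $i$, an initial piece of $Q^i\alpha$ runs from $\xi=0$ to $\xi=2\xi_0$, with $\eta$ positive and uniformly small. This piece must meet $\alpha'$, and the intersection contains no endpoint of either path.

Let $o$ be the first intersection point along $\alpha'$. Its orbit is homoclinic to $\gamma$ and has no collisions. Near $o$ both paths are therefore non-singular analytic curves, and by the choice of $o$ they are distinct. Iterate $P$ until the stable curve lands in $W^s$. Half of the image of the unstable curve is then a \emph{regular} arc with property $(*)$.

\emph{Step 4: transversality.} Repeat the construction of $\alpha$ and $\alpha'$ with this regular arc. Both are now regular, and $h=\xi\eta>0$ is a parameter on each of them. They are given by $\log\eta=f(h)$ and $\log\xi=g(h)$ respectively, where $f$ and $g$ are convergent power series in a positive fractional power of $h$.

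In the coordinates $(h,\log\xi)$, the curve $Q^i\alpha$ is the graph of $\log h-f(h)+i\log\Omega(h)$. It meets $\alpha'$ where
\[
\Theta(h):=\frac{f(h)+g(h)-\log h}{\log\Omega(h)}=i,
\]
and the intersection is transversal if $\Theta'(h)\ne0$. As $h\to0$ we have $\Theta\to+\infty$ and $h\Theta'\to-1/\log\Omega(0)$. So every large $i$ gives a transversal homoclinic point whose orbit has no collisions. With Theorem~\ref{thm:smale} this proves (i).

\emph{Step 5: the spatial system.} Rotations about the vertical act freely where $(x,y,p_x,p_y)\ne0$. Near the orbits just found, the reduced flows on $H=E$ therefore depend smoothly on the value of $p_\varphi$. For $p_\varphi=0$ the reduced flow is the quotient of the planar flow, without its vertical motions, by the reflection in the vertical. Hyperbolic periodic orbits and transversal homoclinic orbits persist under small smooth perturbations. This proves (ii).
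\end{proof}

\begin{lemma}\label{lem:hooke}
Properties {\rm(R1)--(R3)} hold in case {\rm(A)}.
\end{lemma}

\begin{proof}
Let $U=u_0+u_1r+u_2r^2$. After rescaling time, the equation of motion is
\begin{equation}\label{eq:hooke}
\ddot q=-q+c+\lambda n,\qquad n=q/r,\qquad\lambda=-\frac{u_1}{2u_2}\ne0,
\end{equation}
where $c$ points downwards and has length $\mu=1/(2u_2)$. Denote the energy $\frac12|\dot q|^2+\frac12r^2-\lambda r-c\cdot q$ by $R^2/2$, and put $\ell=(q\wedge\dot q)/R$.

Rotate the plane so that the initial radius lies along the first axis. Then
\[
c=\mu(\cos\theta,-\sin\theta),\qquad q(0)=(R+O(1),0),\qquad\dot q(0)=(0,\ell+O(1/R)).
\]
Since $n$ is bounded, $q=(R\cos t,0)+O(1)$ in $C^1[0,2\pi+1]$. The first two returns occur at times $\pi+O(1/R)$ and $t_*=2\pi+O(1/R)$.

Where $R|\cos t|$ exceeds a large constant,
\[
n=\Bigl(\operatorname{sign}\cos t,\ \frac{q_2}{R|\cos t|}\Bigr)+O\bigl((R\cos t)^{-2}\bigr).
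\]
The remaining times have measure $O(1/R)$. So, for integrals over $[0,t_*]$,
\begin{equation}\label{eq:n1}
\int n_1=O(1/R),\qquad\int|n_2|^2=O(1/R),\qquad\int|n_2|=O(R^{-1}\log R),
\end{equation}
and for every fixed smooth function $g$,
\begin{equation}\label{eq:n2}
\int g\,n_2=\frac{2\log R}{R}\bigl[(gq_2)(\pi/2)+(gq_2)(3\pi/2)\bigr]+O(1/R).
\end{equation}
Variation of constants and \eqref{eq:n1} give, in $C^1$,
\begin{equation}\label{eq:q2}
q_2=c_2(1-\cos t)+\ell\sin t+O(R^{-1}\log R).
\end{equation}
This proves (R2) and the first formula in (R1).

For the second formula we use two slowly varying quantities,
\[
M=(q-c)\wedge\dot q,\qquad S=(q-c)(q-c)^T+\dot q\dot q^T-2\lambda r\,nn^T .
\]
With $n_\perp=(-n_2,n_1)$, equation \eqref{eq:hooke} gives
\[
\dot M=-\lambda\,c\wedge n,\qquad \dot S=-\lambda(n\wedge\dot q)\,(nn_\perp^T+n_\perp n^T).
\]
Here $n\wedge\dot q=Rn_2\sin t+O(1)$, and the off-diagonal entry of the last matrix is $1-2n_2^2$. By \eqref{eq:n1}--\eqref{eq:q2}, all entries of $S$ change by $O(\log R)$ over $[0,t_*]$, and
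\[
\Delta S_{12}=-4\lambda\ell\log R+O(1),\qquad
\Delta M=-4\lambda c_1c_2\frac{\log R}{R}+O(1/R).
\]
The polar angle of the major principal axis of $S$ is
\[
\tilde\theta=\theta+\tfrac12\arctan\frac{2S_{12}}{S_{11}-S_{22}} .
\]
Initially $S_{11}-S_{22}=R^2+O(R)$ and $S_{12}=O(R)$. Put $\tilde\ell=M/R$ and $\delta=-4\lambda R^{-2}\log R$. Then
\[
\Delta\tilde\theta=\delta\ell+O(R^{-2}),\qquad
\Delta\tilde\ell=-\delta\mu^2\sin\theta\cos\theta+O(R^{-2}).
\]
On $\Sigma$ the pair $(\tilde\theta,\tilde\ell)$ is an analytic function of $(\theta,\ell,1/R)$ which equals $(\theta,\ell)$ at $1/R=0$. So the increments of $\theta$ and $\ell$ obey the same formulae. This proves (R1) with $\omega=\mu$.

Finally, let $(\theta,\ell)$ be complex and within a small distance $\sigma_1$ of $(\pm\pi/2,0)$. As long as $q(t)$ stays in $\cK$, the vector $n$ is bounded and the estimates above hold. In particular $\int|\Im n|=o(1)$, so variation of constants gives $\Im q=O(\sigma_1)+o(1)$. By \eqref{eq:q2}, $|\Re q|\ge\mu/2$. If $\sigma_1$ is small, the solution therefore cannot leave $\cK$. Near the return times it is far from the pivot and holomorphic in $t$, and the implicit function theorem gives holomorphic return times. The preceding computation then applies unchanged and proves (R3).
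\end{proof}

Lemmas~\ref{lem:hom} and~\ref{lem:hooke} complete the proof of Theorem~\ref{thm:main} in case (A).

\section{Chaos in the generalised spring-pendulum}

It remains to compute the return map for a spring with superquadratic energy.

\begin{lemma}\label{lem:hard}
Properties {\rm(R1)--(R3)} hold in case {\rm(B)}.
\end{lemma}

\begin{proof}
\emph{Scaling.} Let $R$ be the largest root of $U(R)=E$. Take $R$ as the unit of length and $muR^m$ as the unit of energy. The force of gravity becomes $\eps=1/(muR^{m-1})$. Up to a constant, the elastic potential becomes
\[
\eps\,U'(0)\,r+V_\eps(q),
\]
where $V_\eps$ is the rescaling of $U(r)-U(0)-U'(0)r$. By (B) and Cauchy's estimates, $V_\eps\to r^m/m$ in $C^2$ on bounded parts of $\R^2$ and of $\cK$, provided that $\sigma$ is small. We put $\ell=(q\wedge\dot q)/\eps$.

Let $(\rho_\eps(t),0)$ be the radial motion without gravity which starts from rest at $(1,0)$. It reaches $(-1,0)$ at a time $2T_\eps$, and by symmetry $\int_0^{2T_\eps}\rho_\eps\,\rmd t=0$. As $\eps\to0$ it converges to the solution of
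\[
\ddot\rho=-|\rho|^{m-2}\rho,\qquad\rho(0)=1,\quad\dot\rho(0)=0 .
\]
Let $T$ be the first zero of $\rho$, and put $v=-\dot\rho(T)>0$. The function $\rho$ is odd about $T$.

Rotate the plane as before, so that gravity is $\eps(\cos\theta,-\sin\theta)$. The energy relation gives $q_1(0)=1+\eps\cos\theta+o(\eps)$. Gronwall's inequality gives $q=(\rho_\eps,0)+O(\eps)$ on $[0,5T/2]$. The values of the force $\eps U'(0)q/r$ along the two motions then differ by $o(\eps)$ in $L^1$. Linearising $\nabla V_\eps$, we obtain in $C^1$
\begin{equation}\label{eq:exp}
q=(\rho_\eps,0)+\eps(\xi,\eta)+o(\eps),
\end{equation}
where
\begin{align*}
\ddot\xi+(m-1)|\rho|^{m-2}\xi&=\cos\theta,&\xi(0)&=\cos\theta,&\dot\xi(0)&=0,\\
\ddot\eta+|\rho|^{m-2}\eta&=-\sin\theta,&\eta(0)&=0,&\dot\eta(0)&=\ell .
\end{align*}
The return time is $2T_\eps-\eps\dot\xi(2T)+o(\eps)$. Along the motion $\dot\ell=-q_1\sin\theta-q_2\cos\theta$. Hence $(\theta',\ell')=P(\theta,\ell)$ is given by
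\begin{equation}\label{eq:P}
\begin{aligned}
\theta'&=\theta+\pi-\eps\eta(2T)+o(\eps),\\
\ell'&=\ell-\eps\sin\theta\Bigl(\int_0^{2T}\xi\,\rmd t+\dot\xi(2T)\Bigr)-\eps\cos\theta\int_0^{2T}\eta\,\rmd t+o(\eps).
\end{aligned}
\end{equation}

\emph{The tangential equation.} Put $J=\int_0^T\rho^2\,\rmd t$. We claim that
\begin{equation}\label{eq:xi}
\int_0^{2T}\xi\,\rmd t+\dot\xi(2T)=(6-m)J\cos\theta .
\end{equation}
Consider the motion on a line with energy $h=\dot x^2/2+|x|^m/m-gx$, and the smooth function
\[
\mathcal I(h,g)=\int x\sqrt{2(h-|x|^m/m+gx)}\,\rmd x ,
\]
where the integral is taken between the turning points. Over one swing, $\mathcal I_h=\int x\,\rmd t$ and $\mathcal I_g=\int x^2\,\rmd t$. The left side of \eqref{eq:xi} is $\cos\theta$ times the $g$-derivative of $\int x\,\rmd t$ at $(h,g)=(1/m,0)$. This derivative equals $\partial_h\mathcal I_g$. By homogeneity $\mathcal I_g(h,0)=2J(mh)^{3/m-1/2}$, and \eqref{eq:xi} follows.

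\emph{The normal equation.} Put
\[
s(t)=\int_0^t\rho,\qquad\mu=s(T),\qquad\beta=\ell-\mu\sin\theta,
\]
\[
K_1=\int_0^T\frac{\mu-s}{\rho^2}\,\rmd t,\qquad K_2=\int_0^T\frac{s(\mu-s)}{\rho^2}\,\rmd t .
\]
Both integrands are bounded. Let $w$ solve $\ddot w+|\rho|^{m-2}w=0$ with $w(T)=1/v$ and $\dot w(T)=0$, and put $w_0=w(0)$. Then $\rho\dot w-\dot\rho w=1$. Integrating $\rho\cdot(w/\rho)$ by parts gives $\int_0^Tw=\mu w_0+K_1$.

We have $\rho\dot\eta-\dot\rho\eta=\ell-s\sin\theta$ and $\eta(0)=0$. So on $[0,T]$
\[
\eta+N\rho=\beta w-\rho\sin\theta\int_t^T\frac{\mu-s}{\rho^2},\qquad N=\beta w_0-K_1\sin\theta .
\]
The function $\eta+N\rho$ solves the same equation as $\eta$ and has zero derivative at $T$. It is therefore even about $T$. Consequently
\begin{equation}\label{eq:eta}
\eta(T)=\frac\beta v,\qquad\eta(2T)=2N,\qquad
\int_0^{2T}\eta\,\rmd t=2\beta(\mu w_0+K_1)-2K_2\sin\theta .
\end{equation}
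The first of these relations proves (R2).

Insert \eqref{eq:xi} and \eqref{eq:eta} into \eqref{eq:P}, and add the increments at $\theta$ and at $\theta+\pi$. The result is
\[
Q(\theta,\ell)=(\theta,\ell)-4\eps\bigl(w_0\ell,\ -(\mu^2w_0+K)\sin\theta\cos\theta\bigr)+o(\eps),
\]
where
\[
K=\int_0^T\frac{\mu^2-s^2}{\rho^2}\,\rmd t-\Bigl(3-\frac m2\Bigr)J .
\]
This is (R1), with $\delta=-4\eps w_0$ and $\omega^2=\mu^2+K/w_0$, once we know that $w_0$ and $K$ are positive.

\emph{Positivity of $w_0$.} The function $\phi=-\dot\rho$ is positive on $(0,T]$, has $\dot\phi(T)=0$, and solves $\ddot\phi+(m-1)\rho^{m-2}\phi=0$. Suppose that $w$ has a zero in $[0,T)$, and let $t_0$ be the last one. Integrating the derivative of $w\dot\phi-\phi\dot w$ gives
\[
\phi(t_0)\dot w(t_0)=-(m-2)\int_{t_0}^T\rho^{m-2}w\phi\,\rmd t<0 .
\]
But $\phi(t_0)\geq0$ and $\dot w(t_0)>0$. This contradiction shows that $w_0>0$.

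\emph{Positivity of $K$.} On $[0,T]$ we have
\[
\frac{\rmd}{\rmd t}(s^2+\rho^2)=2\rho\,(s+\dot\rho)=2\rho\int_0^t(\rho-\rho^{m-1})\ge0 .
\]
Thus $\mu^2-s^2\ge\rho^2$, and the integral in $K$ is at least $T$.

Next write $\rho=\cos\vartheta$ with $0\le\vartheta\le\pi/2$. Then
\[
\dot\vartheta^2=\frac2m\,\frac{1-\rho^m}{1-\rho^2}.
\]
Since $y^{m/2}$ is convex, $\dot\vartheta$ decreases as $\vartheta$ grows. Hence
\[
2J-T=\int_0^{\pi/2}\frac{\cos2\vartheta}{\dot\vartheta}\,\rmd\vartheta\le0 .
\]
It follows that $(3-m/2)J<2J\le T$, so $K>0$.

\emph{Complex initial data.} Let $(\theta,\ell)$ be complex and within a small distance $\sigma_1$ of $(\pm\pi/2,0)$. As long as $q(t)\in\cK$, the proof of \eqref{eq:exp} remains valid: we linearise $\nabla V_\eps$ along the broken line from $(\rho_\eps,0)$ through $\Re q$ to $q$. Then $|\Im q|\le\eps(O(\sigma_1)+o(1))$. Since $\eta(T)$ is close to $\mp\mu/v$, we also have $|\Re q|\ge\eps\mu/(2v)$. For small $\sigma_1$ the solution cannot leave $\cK$. As in Lemma~\ref{lem:hooke}, the return time is holomorphic, and \eqref{eq:P} holds for these data. Shrinking the neighbourhoods so that $P$ can be applied twice, we obtain (R3).
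\end{proof}

Lemmas~\ref{lem:hom} and~\ref{lem:hard} complete the proof of Theorem~\ref{thm:main}.

The method has definite limits. It does not apply to even laws such as $U=(r^2-1)^2$, for which the pivot is a regular point. The hypothesis that $U$ is not even cannot simply be dropped, because $U=r^2$ is integrable. For the law \eqref{eq:U} with $a>0$, Theorem~\ref{thm:real} applies whenever its condition on the energy holds, but we obtain horseshoes only for small $a$, by perturbation from $a=0$. Finally, we do not prove chaos at intermediate energies, where the numerical experiments find most of it, nor that the chaotic orbits have positive measure.

\begin{thebibliography}{99}
\bibitem{VG} Vitt A and Gorelik G 1933 Oscillations of an elastic pendulum as an example of the oscillations of two parametrically coupled linear systems \emph{Zh. Tekh. Fiz.} \textbf{3} 294--307
\bibitem{CRR} Cuerno R, Ra\~nada A F and Ruiz-Lorenzo J J 1992 Deterministic chaos in the elastic pendulum: a simple laboratory for nonlinear dynamics \emph{Am. J. Phys.} \textbf{60} 73--79
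\bibitem{WK} van der Weele J P and de Kleine E 1996 The order--chaos--order sequence in the spring pendulum \emph{Physica A} \textbf{228} 245--272
\bibitem{TSLM} Tarigo J P, Stari C, Leonel E D and Marti A C 2026 Phase-space organization of the elastic pendulum: chaotic fraction, energy exchanges, and the order-chaos-order transition, arXiv:2604.01503
\bibitem{AD} Alvarez M and Delgado J 1993 The spring-pendulum system, in \emph{Hamiltonian Systems and Celestial Mechanics} (World Scientific)
\bibitem{MPW} Maciejewski A J, Przybylska M and Weil J-A 2004 Non-integrability of the generalized spring-pendulum problem \emph{J. Phys. A} \textbf{37} 2579--2597, arXiv:math-ph/0308011
\bibitem{CDR} Churchill R C, Delgado J and Rod D L 1996 The spring-pendulum system and the Riemann equation, in \emph{New Trends for Hamiltonian Systems and Celestial Mechanics} (World Scientific)
\bibitem{MR} Morales-Ruiz J J and Ramis J-P 2001 Galoisian obstructions to integrability of Hamiltonian systems I, II \emph{Methods Appl. Anal.} \textbf{8} 33--95, 97--111
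\bibitem{MS} Mart\'{\i}nez R and Sim\'o C 2009 Non-integrability of Hamiltonian systems through high order variational equations: summary of results and examples \emph{Regul. Chaotic Dyn.} \textbf{14} 323--348
\bibitem{MP} Morales-Ruiz J J and Peris J M 1999 On a Galoisian approach to the splitting of separatrices \emph{Ann. Fac. Sci. Toulouse Math.} \textbf{8} 125--141
\bibitem{U} Ushiki S 1980 Sur les liaisons-cols des syst\`emes dynamiques analytiques \emph{C. R. Acad. Sci. Paris} \textbf{291} 447--449
\bibitem{Ma} Mather J N 1982 Glancing billiards \emph{Ergodic Theory Dynam. Systems} \textbf{2} 397--403
\bibitem{GRP} Grammaticos B, Ramani A and Papageorgiou V 1991 Do integrable mappings have the Painlev\'e property? \emph{Phys. Rev. Lett.} \textbf{67} 1825--1828
\bibitem{BK} Bolotin S V and Kozlov V V 2017 Topological approach to the generalized $n$-centre problem \emph{Russian Math. Surveys} \textbf{72} 451--478
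\bibitem{KH} Katok A and Hasselblatt B 1995 \emph{Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press)
\bibitem{Mo} Moser J 1956 The analytic invariants of an area-preserving mapping near a hyperbolic fixed point \emph{Comm. Pure Appl. Math.} \textbf{9} 673--692
\bibitem{D} Devaney R L 1976 Reversible diffeomorphisms and flows \emph{Trans. Amer. Math. Soc.} \textbf{218} 89--113
\bibitem{CR} Churchill R C and Rod D L 1980 Pathology in dynamical systems III: analytic Hamiltonians \emph{J. Differential Equations} \textbf{37} 23--38
\end{thebibliography}

\end{document}
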